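# Weak relative hyperbolicity of Artin groups in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charney and Crisp conjectured that an Artin group is weakly hyperbolic relative to its spherical standard parabolic subgroups exactly when its Coxeter group is hyperbolic. We prove this for every Artin group whose Coxeter diagram avoids the fourteen Lannér diagrams of rank 4 and 5. The main new tool extends the Appel–Schupp syllable-length lemma from two-generator Artin groups to all Artin groups.

## 1. Introduction

Let $(m_{st})$ be a Coxeter matrix on a finite set $S$, with Artin group $A=\langle\sigma_s\rangle$ and Coxeter group $W$. For $T\subseteq S$, let $A_T$ and $W_T$ be the standard parabolic subgroups. Call $T$ *spherical* if $W_T$ is finite. The *dimension* of $A$ is the largest size of a spherical subset. A group is *weakly hyperbolic* relative to a family of subgroups if Farb's coned-off Cayley graph is hyperbolic.

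### Previous results

Kapovich and Schupp [KS] proved that $A$ is weakly hyperbolic relative to its spherical standard parabolic subgroups when all $m_{st}\ge7$. Charney and Crisp [CC] showed that, for any $A$, this property is equivalent to hyperbolicity of the Deligne complex and implies that $W$ is hyperbolic. They conjectured the converse, and proved it in two cases:

- $A$ has dimension 2;
- $A$ is of FC type and its defining graph has no empty squares.

One can also use Moussong's hyperbolic metric when the relevant spherical Deligne complexes are CAT(1). Among irreducible types, this is known in rank at most 2 and in types $A_3$ and $B_3$ [CD, Ch, GH]. To my knowledge, the conjecture has remained open even for FC type.

### New results

The Lannér diagrams of rank at least 4 are the following fourteen [Da, §6.9]:

- the paths $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, $[5,3,3,3]$, $[5,3,3,4]$, $[5,3,3,5]$;
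- the trees $[5,3^{1,1}]$, $[5,3,3^{1,1}]$;
- the cycles $(3,3,3,4)$, $(3,3,3,5)$, $(3,4,3,4)$, $(3,4,3,5)$, $(3,5,3,5)$, $(3,3,3,3,4)$.

**Theorem A.** *Suppose that no subset of $S$ spans one of these fourteen diagrams. Then the following are equivalent:*

1. *$A$ is weakly hyperbolic relative to its spherical standard parabolic subgroups;*
2. *the Deligne complex of $A$ is Gromov hyperbolic;*
3. *$W$ is hyperbolic.*

There is no restriction on the dimension or on which spherical types occur. The theorem contains the cases proved in [KS] and [CC]. It covers all groups of FC type. It also covers all groups with no subdiagram $B_3$ or $H_3$, and hence all groups with no label 4 or 5. For example, it applies to the 8-dimensional group obtained by joining a new generator to every vertex of $E_8$ with label 7. I do not prove the conjecture for groups containing one of the fourteen diagrams.

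The other two theorems hold for every Artin group. A *standard coset of type $T$* is a coset $gA_T$. An *$s$-vertex* is a standard coset of type $S\setminus\{s\}$. For $L\subseteq S$, let $\Delta_L$ be the simplicial complex on the $s$-vertices with $s\in L$, where vertices span a simplex if they have a common element. This is Huang's relative Artin complex [Hu].

**Theorem B.** *For all distinct $s,t\in S$, the graph $\Delta_{\{s,t\}}$ has girth at least $2m_{st}$.*

For $|S|=2$ this is the lemma of Appel and Schupp [AS] on which [KS] rests. For earlier results on short cycles in spherical types, see [Ha, Hu].

Call $L\subseteq S$ *admissible* if it is a pair with label $\infty$, or a triple with finite labels $p,q,r$ satisfying $1/p+1/q+1/r<1$. Two subsets are *orthogonal* if they are disjoint and all labels between them equal 2. For a set $\mathcal L$ of admissible subsets, let $d_{\mathcal L}$ be the word metric on $A$ for the generating set
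$$\bigcup\{A_U: U\subseteq S\text{ contains no member of }\mathcal L\}.$$
This metric is quasi-isometric to the Cayley graph coned off along these subgroups.

**Theorem C.** *Let $\mathcal L$ be any set of admissible subsets of $S$.*

1. *Each $\Delta_L$, $L\in\mathcal L$, has an $A$-invariant CAT(−1) metric.*
2. *The orbit map $(A,d_{\mathcal L})\to\prod_{L\in\mathcal L}\Delta_L$ is a quasi-isometric embedding.*
3. *$(A,d_{\mathcal L})$ is hyperbolic if and only if no two members of $\mathcal L$ are orthogonal.*

*Proof of Theorem A from Theorem C.* By [CC], only (3)⇒(1) needs proof. Let $\mathcal L$ be the set of minimal non-spherical subsets. Each is an irreducible affine diagram or a Lannér diagram [Da, §6.9]. Since $W$ contains no $\mathbb Z^2$, none is affine of rank at least 3, and no two are orthogonal. By hypothesis, all of them are therefore admissible. The subsets containing no member of $\mathcal L$ are exactly the spherical ones, so Theorem C(3) applies. ∎

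### Recent input

I use two results from the 2026 preprint [O]. The first is its Theorem 1.1:

> **(PI)** In every finite-rank Artin group, the intersection of two conjugates of standard parabolic subgroups is a conjugate of a standard parabolic subgroup.

The second is a categorical action that detects membership in standard parabolic subgroups. It is stated in §3.1.

## 2. Standard cosets

By van der Lek [vdL], $A_T$ is the Artin group on $T$, and $A_T\cap A_U=A_{T\cap U}$. Hence the simplices of $\Delta_L$ correspond to the standard cosets of type $S\setminus L_0$, for $\emptyset\neq L_0\subseteq L$. Let $\Sigma_L$ be the simplex corresponding to $A_{S\setminus L}$. For a standard coset $Y$, put
$$\Delta_L(Y)=\bigcup_{g\in Y}g\Sigma_L .$$
This subcomplex consists of the simplices whose cosets meet $Y$.

**Lemma 2.1.** *Let $Y$ be a standard coset of type $T$. Any $x,y\in Y$ are joined by a $d_{\mathcal L}$-geodesic each of whose steps lies in some $A_U$, where $U\subseteq T$ contains no member of $\mathcal L$.*

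*Proof.* We may assume $Y=A_T$. There is a set-theoretic retraction $\rho:A\to A_T$ with the following property [CP, BP]. Let $\bar g\in W$ be the image of $g$, and let $w$ be the shortest element of $W_T\bar g$. Then, for $r\in S$,
$$\rho(g\sigma_r^{\pm1})=\begin{cases}\rho(g)\,\sigma_{wrw^{-1}}^{\pm1}&\text{if }wrw^{-1}\in T,\\ \rho(g)&\text{otherwise.}\end{cases}$$

Let $g$ range over a standard coset of type $U$. Then $w$ stays in $w_0W_U$, where $w_0$ is the shortest element of $W_T\bar gW_U$. Kilmoyer's formula gives $T\cap w_0W_Uw_0^{-1}=T\cap w_0Uw_0^{-1}$. So $\rho$ maps the coset into a standard coset of type $T\cap w_0Uw_0^{-1}$.

An irreducible non-spherical subset of $S$ is not conjugate in $W$ to any other subset of $S$ [De]. Thus if $U$ contains no member of $\mathcal L$, neither does $T\cap w_0Uw_0^{-1}$. Now apply $\rho$ to any geodesic from $x$ to $y$. ∎

The next construction expresses the meeting of two cosets as a fixed-point condition. Fix $T\subseteq S$ and form the Artin group
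$$\hat A=\langle A,z\mid [z,A_T]=1\rangle$$
on $S\cup\{z\}$. For a standard coset $Y=gA_T$, put $z_Y=gzg^{-1}$. Then $\hat A=F\rtimes A$, where $F$ is free on the elements $z_Y$ and $A$ permutes this basis. Let $\kappa:\hat A\to A$ be the projection. For a standard coset $C=gA_U$ of $A$, put $\hat C=g\hat A_{U\cup\{z\}}$.

**Lemma 2.2.** *Let $Y$ have type $T$. If $z_Y\in x\hat A_Vx^{-1}$ for some $x\in\hat A$ and $V\subseteq S\cup\{z\}$, then $Y$ meets $\kappa(x)A_{V\setminus\{z\}}$. Moreover, $z_Y$ stabilizes $\hat C$ if and only if $Y$ meets $C$.*

*Proof.* For $a\in A$ and $U\subseteq S$, the group $F\cap a\hat A_{U\cup\{z\}}a^{-1}$ is generated by those $z_{Y'}$ for which $Y'$ meets $aA_U$. This proves the second claim.

For the first, write $x=fa$ with $f\in F$ and $a=\kappa(x)$, and take $U=V\setminus\{z\}$. Then $f^{-1}z_Yf$ lies in the group just described. Passing to the abelianization of $F$ gives the claim. ∎

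## 3. Proof of Theorem B

Put $m=m_{st}$. If $m=2$, the graph is simple and bipartite, so its girth is at least 4. If $m=\infty$, it is a Bass–Serre tree. We therefore assume $3\le m<\infty$.

Given a cycle, we will construct two nonzero, nonnegative functions on it that satisfy
$$f_{i-1}+f_{i+1}\ge2\cos(\pi/m)f_i$$
and have disjoint, non-adjacent supports. This forces the cycle to be long.

### 3.1 The categorical action

Enlarge $S$ to $I=S\sqcup\{s',t',o\}$. Put $m_{ss'}=m_{tt'}=3$ and $m_{io}=3$ for all $i\ne o$, and let the other new labels be 2.

We apply the construction of [O, §2] to the generating set $S\cup\{s'\}$ with frame $t'$. That construction builds on Khovanov–Seidel [KhS] and Heng–Licata [HL]. It provides a finite set $\Lambda$ with a distinguished element $\mathbf 1$, weights $\omega_a>0$ for $a\in\Lambda$, and a finite-dimensional graded symmetric algebra $Z=Z^0\oplus Z^1\oplus Z^2$ with the following properties. We write $\langle j\rangle$ for the shift raising internal degrees by $j$.

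**(Z1)** $Z^0$ has a basis of orthogonal idempotents $e_\alpha$, for $\alpha=(i,a)\in I\times\Lambda$. We call $i$ the *colour* of $\alpha$. Put $P_\alpha=Ze_\alpha$ and $Q_\alpha=e_\alpha Z$. The socle of $P_\alpha$ is the line $Z^2e_\alpha=e_\alpha Z^2e_\alpha$.

The numbers $n_{\alpha\beta}=\dim e_\alpha Z^1e_\beta$ are symmetric, and vanish when the colours are equal or commute. If $m_{ij}=3$, then $n_{(i,a),(j,b)}=\delta_{ab}$. For $i\neq j$ with $m_{ij}<\infty$,
$$\sum_a\omega_a\,n_{(i,a),(j,b)}=2\cos(\pi/m_{ij})\,\omega_b.\tag{1}$$

**(Z2)** $A$ acts by invertible complexes of graded bimodules, up to homotopy. The generator $\sigma_i$ acts by the tensor product, over all $\alpha$ of colour $i$, of the complexes $[P_\alpha\otimes Q_\alpha\to Z]$. Their inverses are $[Z\to P_\alpha\otimes Q_\alpha\langle-2\rangle]$. In both, $Z$ lies in cohomological degree 0.

**(Z3)** For each $a\in\Lambda$ there is an additive functor $T_a$ on graded projectives which preserves degrees of maps and commutes with the action up to homotopy. It sends a projective of colour $i$ to a nonzero sum of projectives of colour $i$, and $T_aP_{(i,\mathbf1)}=P_{(i,a)}$.

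**(Z4)** If $g\in A$ and $gP_{(s',a)}\simeq P_{(s',a)}$ for all $a$, then $g\in A_{S\setminus\{s\}}$. The same holds with $t',t$ in place of $s',s$.

Property (Z4) is the identity $H(S,1)=A_X$ of [O, §1.2]. Indeed, the projectives of colour other than $t'$, with their $A$-action, form the category of [O] for $S$ and $X=S\setminus\{s\}$. The statement for $t$ is symmetric.

All the bimodules in (Z2) are projective on each side. So $A$ acts by exact autoequivalences on the bounded derived category $\mathcal D$ of finite-dimensional graded $Z$-modules. Let $L_\alpha$ be the simple top of $P_\alpha$. If $\alpha$ has colour $i\in S$, then $A_{S\setminus\{i\}}$ fixes $L_\alpha$. Put $\Theta=[1]\langle1\rangle$.

### 3.2 A factorization lemma

**Lemma 3.1.** *Let $h\in A_{S\setminus\{t\}}$ with $h\notin A_{S\setminus\{s\}}$. Let $\alpha$ have colour $s$, and put*
$$R_\alpha=\bigoplus_{\beta\text{ of colour }t}(\Theta L_\beta)^{n_{\alpha\beta}}.$$
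*For one of the two orderings $(Y,Y')$ of $(L_\alpha,hL_\alpha)$, there are morphisms*
$$Y'\xrightarrow{\ \pi\ }R_\alpha\xrightarrow{\ \iota\ }\Theta^2Y$$
*such that every morphism $u:R_\alpha\to E$ in $\mathcal D$ with $u\pi=0$ factors through $\iota$. The same holds with $s$ and $t$ exchanged.*

*Proof.* Write $\alpha=(s,a)$ and $L=L_\alpha$. Define two modules:

- $N\subseteq P_\alpha$ is spanned by the socle and the spaces $e_\beta Z^1e_\alpha$ with $\beta$ of colour $t$;
- $M$ is the quotient of $P_\alpha$ by the socle and the spaces $e_\beta Z^1e_\alpha$ with $\beta$ not of colour $t$.

With $R=R_\alpha[-1]$, there are exact sequences
$$0\to L\langle2\rangle\to N\to R\to0,\qquad 0\to R\to M\to L\to0.\tag{2}$$
The composites $N\to R\to M$ and $N\to P_\alpha\to M$ agree.

Represent $h$ by a bimodule complex $B$. By (Z2), we may take $B$ to consist of one copy of $Z$ in degree 0 and shifts of bimodules $P_\gamma\otimes Q_\delta$, where $\gamma,\delta$ have colours in $S\setminus\{t\}$. By Gaussian elimination, we may assume that no component of the differential between the latter summands is an isomorphism. Note that $B\otimes_ZR=R$.

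Let $V$ be $L$, $M$ or $N$, and let $\delta$ have colour in $S\setminus\{t\}$. Then $e_\delta V$ is a line if $\delta=\alpha$, and is zero otherwise. So $B\otimes_ZV$ consists of $V$ in degree 0, together with one shifted copy of $P_\gamma$ for each summand $P_\gamma\otimes Q_\alpha$ of $B$. The differentials between these projective summands are right multiplications by elements of $Z^{>0}$. The chain maps $B\otimes M\to B\otimes L$ and $B\otimes L\langle2\rangle\to B\otimes N$ identify the projective summands.

*Case 1: in $B\otimes L$, some component of the differential into $L$ is nonzero.* Its source is a copy of $P_\alpha$ in degree $-1$. After rescaling, the corresponding component of $B\otimes M$ is the quotient map $P_\alpha\to M$.

Every other component leaving this copy is right multiplication by an element of $e_\alpha Z^{>0}e_\gamma$, with $\gamma$ not of colour $t$. Such a map kills $N$, because $e_\beta Z^2e_\gamma=0$ for $\beta\ne\gamma$. So the inclusion $N\to P_\alpha$ is a null-homotopy of the composite $N\to R\to B\otimes M$.

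Take the connecting morphisms $\pi:hL\to R[1]$ and $\iota:R[1]\to\Theta^2L$ given by (2). If $u\pi=0$, then $u$ factors through $hM[1]$. It therefore vanishes on $N[1]$, and so factors through $\iota$.

*Case 2: in $B\otimes L$, some component of the differential out of $L$ is nonzero.* The corresponding component of $B\otimes N$ is a map $N\to P_\alpha$ that is nonzero on the socle. Since $P_\alpha$ is injective, this map extends to a degree-zero endomorphism of $P_\alpha$. So after rescaling it is the inclusion.

Every other component entering this copy of $P_\alpha$ has image in $e_\gamma Z^1e_\alpha+Z^2e_\alpha$, with $\gamma$ not of colour $t$. This subspace maps to zero in $M$. So the quotient map $P_\alpha\to M$ is a null-homotopy of $B\otimes N\to R\to M$. We conclude as in Case 1, with $\pi:L\to R[1]$ and $\iota:R[1]\to\Theta^2hL$.

*One of the two cases occurs.* Otherwise $L$ is a direct summand of the complex $B\otimes L$. Since $hL$ is indecomposable in $\mathcal D$, the complementary summand is acyclic. It is a bounded minimal complex of projectives, so it is zero. Thus $B$ has no summand $P_\gamma\otimes Q_\alpha$.

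Now $\alpha$ is the only index $\delta$ with colour in $S$ for which $e_\delta P_{(s',a)}\neq0$. Hence $hP_{(s',a)}\simeq P_{(s',a)}$.

Let $C$ be a minimal complex for $hP_{(s',\mathbf1)}$. It consists of $P_{(s',\mathbf1)}$ and projectives with colours in $S$. By (Z3), $T_aC$ is a minimal complex for $hP_{(s',a)}$, so $C=P_{(s',\mathbf1)}$. Applying every $T_b$ shows that $h$ fixes every $P_{(s',b)}$. By (Z4), $h\in A_{S\setminus\{s\}}$, a contradiction. ∎

### 3.3 Two functions on a cycle

For $Y,E\in\mathcal D$, put
$$[Y,E]=\bigoplus_{j\in\mathbb Z}\operatorname{Hom}(\Theta^jY,E).$$
These are the morphism spaces of a graded category in which $\Theta Y\cong Y$. The $n$-th term of the minimal projective resolution of $L_\alpha$ is generated in degrees at least $n$. Therefore
$$[L_\alpha,L_\beta[k]]=0\quad\text{for all }k\ge1.\tag{3}$$

Let $(v_i)_{i\in\mathbb Z/\ell}$ be an embedded cycle in $\Delta_{\{s,t\}}$, where $v_i$ is a $c_i$-vertex. Put $X_{i,a}=gL_{(c_i,a)}$ for any $g\in v_i$. Up to isomorphism, this does not depend on $g$. Put $X=\bigoplus_{i,a}X_{i,a}$. Adjacent vertices have a common element, so (3) gives
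$$[X_{j,b},X_{i,a}[k]]=0\quad\text{for }k\ge1\text{ and }j\in\{i-1,i,i+1\}.\tag{4}$$

Choose $g\in v_{i-1}\cap v_i$ and $gh\in v_i\cap v_{i+1}$. Since $v_{i-1}\ne v_{i+1}$, Lemma 3.1 applies to $h$. Translating by $g$, we obtain for each $i$ and $a$ morphisms
$$Y'\xrightarrow{\pi}R\xrightarrow{\iota}\Theta^2Y\tag{5}$$
with the factorization property of that lemma, where
$$\{Y,Y'\}=\{X_{i-1,a},X_{i+1,a}\},\qquad R=\bigoplus_b(\Theta X_{i,b})^{n_{(c_{i-1},a),(c_i,b)}}.$$

**Step 1: the space $\bigoplus_{k\ge1}[X,X[k]]$ is finite-dimensional and nonzero.**

Each $gL_\alpha$ is built by finitely many extensions from $L_\alpha$ and shifts of projectives. Also, $\bigoplus_k[P_\gamma,L_\beta[k]]$ is finite-dimensional. Together with (3), this proves finiteness.

Suppose $[X,X[1]]=0$. In (5), let $u:R\to\operatorname{Cone}(\pi)$ be the canonical map, and write $u=v\iota$. The composite of $v$ with $\operatorname{Cone}(\pi)\to Y'[1]$ vanishes, so $v=uv'$ for some $v'$. Then $1_R-v'\iota$ factors through $\pi$. Hence $R$, which is nonzero by (1), is a summand of $\Theta^2Y\oplus Y'$.

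In the notation of Lemma 3.1, some $L_\beta=hL_\beta$ of colour $t$ is then a shift of $L_\alpha$ or of $hL_\alpha$. This is impossible, which completes Step 1.

Let $d\ge1$ be maximal with $[X,X[d]]\ne0$, and put $H(E)=[X,E[d]]$.

**Step 2: choice of a test object.**

Call $E\in\mathcal D$ *good* if

- $[X,E[k]]=0$ for $k>d$;
- $H(E)$ is finite-dimensional and nonzero;
- $H(E)$ is spanned by the images of the maps $H(u)$, for $u\in[X,E]$.

The object $X$ is good. Let $E$ be good, let $u:\Theta^jX_{i,a}\to E$ be a morphism, and put $E'=\operatorname{Cone}(u)$. The long exact sequence and the choice of $d$ give $H(E')=\operatorname{coker}H(u)$. They also show that $E'$ is good unless $H(u)$ is onto.

Define
$$G_E(Y)=\operatorname{im}\bigl([Y,E]\to\operatorname{Hom}(H(Y),H(E))\bigr).$$
Among the good objects with $\dim H(E)$ minimal, fix one with $\dim G_E(X)$ maximal. This is possible because $\dim G_E(X)\le\dim H(X)\dim H(E)$. For every $u:\Theta^jX_{i,a}\to E$, with cone $E'$, we then have:

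- **(a)** $H(u)$ is zero or onto.
- **(b)** If $H(u)=0$, then $E\to E'$ induces isomorphisms $H(E)\cong H(E')$ and $G_E(Y)\cong G_{E'}(Y)$ for all summands $Y$ of $X$.

Statement (a) follows from minimality. In (b), the maps $G_E(Y)\to G_{E'}(Y)$ are injective because $H(E)\cong H(E')$, and are then bijective by maximality.

**Step 3: the inequalities.**

Put $x(Y)=\dim[Y,E[d]]$ and $y(Y)=\dim G_E(Y)$. Both are additive and $\Theta$-invariant. We claim that, in (5),
$$x(R)\le x(Y)+x(Y'),\qquad y(R)\le y(Y)+y(Y').\tag{6}$$

The first inequality is immediate from the factorization property. For the second, it suffices to show that the kernel of $G_E(R)\to G_E(Y')$ lies in the image of $G_E(Y)\to G_E(R)$.

A homogeneous element of that kernel is represented by some $u:\Theta^jR\to E$ with $H(u\pi)=0$. Here we suppress $\Theta^j$ on $\pi$ and $\iota$. Let $E'=\operatorname{Cone}(u\pi)$. The composite $\Theta^jR\to E\to E'$ kills $\pi$, so it factors through $\iota$. Its class therefore comes from $G_{E'}(Y)$, which equals $G_E(Y)$ by (b). This proves (6).

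Put $x_i=\sum_a\omega_ax(X_{i,a})$ and $y_i=\sum_a\omega_ay(X_{i,a})$. Multiply (6) by $\omega_a$, sum over $a$, and use (1). Both sequences then satisfy
$$f_{i-1}+f_{i+1}\ge2\cos(\pi/m)f_i.\tag{7}$$

**Step 4: conclusion.**

Neither sequence vanishes identically, because $E$ is good. If $y_i>0$, then by (a) some map $H(X_{i,a})\to H(E)$ induced by a morphism is onto. By (4), this gives $x_{i-1}=x_i=x_{i+1}=0$. So the two supports are disjoint and non-adjacent.

Suppose $f$ satisfies (7), with $f_0=f_{r+1}=0$ and $f_1,\dots,f_r>0$. Multiply (7) by $\sin(i\pi/(r+1))$ and sum over $1\le i\le r$. This gives $\cos(\pi/(r+1))\ge\cos(\pi/m)$, so $r\ge m-1$.

Each support thus contains at least $m-1$ vertices, and at least two vertices of the cycle lie in neither. Hence $\ell\ge2m$. ∎

## 4. The complexes $\Delta_L$

From now on, constants depend only on the Coxeter matrix.

*Proof of Theorem C(1).* If $L$ is a pair, then $\Delta_L$ is a tree. Suppose $L=\{s,t,u\}$. Give each triangle the hyperbolic metric with angle $\pi/m_{st}$ at its $u$-vertex, and similarly at the other two vertices.

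The presentation of $A$ shows that it is the colimit of the triangle of groups formed by the stabilizers of the faces of $\Sigma_L$. So $\Delta_L$ is simply connected [BH, II.12]. The link of a $u$-vertex is the graph $\Delta_{\{s,t\}}$ of the Artin group $A_{S\setminus\{u\}}$, with edges of length $\pi/m_{st}$. By Theorem B, it has no cycle shorter than $2\pi$. Hence $\Delta_L$ is CAT(−1) [BH, II.5]. ∎

**Lemma 4.1.** *Let $Y$ be a standard coset.*

1. *If $L$ is admissible, then $\Delta_L(Y)$ is convex in $\Delta_L$.*
2. *Suppose $m_{su}\ge3$. If two distinct $s$-vertices meet $Y$, then so does any $u$-vertex that meets both of them.*

*Proof.* Form $\hat A$ as in §2 for the type of $Y$, and let $\hat\Delta_L$ be the corresponding complex. The map $C\mapsto\hat C$ embeds $\Delta_L$ in $\hat\Delta_L$. It has a type-preserving left inverse induced by $\kappa$, so it is isometric. By Lemma 2.2,
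$$\Delta_L(Y)=\Delta_L\cap\operatorname{Fix}(z_Y).$$
Part (1) follows because geodesics in $\hat\Delta_L$ are unique. Part (2) follows because, by Theorem B, two distinct vertices of $\hat\Delta_{\{s,u\}}$ have at most one common neighbour. ∎

**Lemma 4.2.** *Suppose $m_{su}\ge3$. Let $C,C'$ be standard cosets, and let $v\neq v'$ be $s$-vertices that each meet both $C$ and $C'$. Then either some $u$-vertex meets both $v$ and $v'$, or two distinct $u$-vertices each meet both $C$ and $C'$.*

*Proof.* Form $\hat A$ for $T=S\setminus\{s\}$. By (PI), the intersection of the stabilizers of $\hat C$ and $\hat C'$ has the form $x\hat A_Vx^{-1}$. It contains $z_v$ and $z_{v'}$.

By Lemma 2.2, the coset $C_0=\kappa(x)A_{V\setminus\{z\}}$ meets both $v$ and $v'$. In particular, $s\in V$. Applying $\kappa$ shows that the stabilizer of $C_0$ preserves $C$ and $C'$.

If $u\notin V$, then the $u$-vertex containing $C_0$ meets $v$ and $v'$.

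Suppose $u\in V$, and translate so that $1\in C_0\cap v$. Then $\sigma_s$ and $\sigma_u$ preserve $C$ and $C'$. The distinct $s$-vertices $v$ and $\sigma_sv$ each meet $C$, $C'$ and $w=A_{S\setminus\{u\}}$. By Lemma 4.1(2), $w$ meets $C$ and $C'$. So does $\sigma_uw\ne w$. ∎

**Proposition 4.3.** *There is a constant $D_0$ with the following property. Let $L,L'$ be admissible and not orthogonal. If $v,v'$ are vertices of $\Delta_{L'}$ at distance greater than $D_0$, then $\Delta_L(v)\cap\Delta_L(v')$ has diameter at most $D_0$.*

*Proof.* We first show that, for $D_0$ large enough:

> (∗) Let $L$ be admissible and let $C,C'$ be standard cosets. If $K=\Delta_L(C)\cap\Delta_L(C')$ has diameter greater than $D_0$, then $K$ contains two $u$-vertices for each $u\in L$.

Suppose $K$ has at most one $u$-vertex. Since $L$ is irreducible, there is $s\in L$ with $m_{su}\ge3$. By Lemma 4.2, any two $s$-vertices of $K$ have a common neighbour in $\Delta_L$. Since $|L|\le3$, every edge contains an $s$-vertex or a $u$-vertex. So $K$ is covered by two balls of bounded radius. It is connected by Lemma 4.1(1), so its diameter is bounded. This proves (∗).

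Since $L$ and $L'$ are irreducible and not orthogonal, there are distinct $u\in L$ and $b\in L'$ with $m_{ub}\ge3$. Suppose the proposition fails for $v,v'$. By (∗), there are $u$-vertices $w\ne w'$ that each meet both $v$ and $v'$.

Then $\Delta_{L'}(w)\cap\Delta_{L'}(w')$ contains $v$ and $v'$. By (∗) again, it contains two $b$-vertices. Together with $w$ and $w'$, they form a 4-cycle in $\Delta_{\{u,b\}}$. This contradicts Theorem B. ∎

## 5. The quasi-isometric embedding

We use three standard facts about the CAT(−1) complexes $\Delta_L$.

**(H1)** For each $r$ there is $r'$ with the following property. Suppose both endpoints of a segment $J$ lie within $r$ of each of two convex subcomplexes $K,K'$. Then every point of $J$ at distance at least $r'$ from its ends lies within $r'$ of $K\cap K'$.

Indeed, by CAT(−1) comparison, the distances to $K$ and $K'$ decay exponentially away from the ends of $J$. Since $\Delta_L$ has finitely many shapes of simplices, two sufficiently close simplices share a vertex.

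**(H2)** The nearest-point projection of a convex set $K$ to a segment is an interval. There is a constant $c$ such that every point of this interval at distance at least $c$ from its ends lies within $c$ of $K$.

**(H3)** (Olshanskii's polygon lemma [Ol], valid in any hyperbolic geodesic space.) There is $r_0$ such that for every $D$ there is $C$ with the following property. If a geodesic polygon with sides $\gamma_0,\dots,\gamma_k$ satisfies $\sum_{j\ge1}|\gamma_j|>C(k+|\gamma_0|)$, then two of $\gamma_1,\dots,\gamma_k$ contain subsegments of length at least $D$ whose corresponding endpoints are $r_0$-close.

**Lemma 5.1.** *Let $K_1,\dots,K_r$ be convex subcomplexes of $\Delta_L$ with $K_i\cap K_{i+1}\ne\emptyset$, and let $p\in K_1$ and $q\in K_r$. Then there are indices $1=i_1<\dots<i_k=r$ and points $p=p_0,\dots,p_k=q$ such that $p_{j-1},p_j\in K_{i_j}$ and*
$$\sum_jd(p_{j-1},p_j)\le C\,(r+d(p,q)),$$
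*where $C$ is a constant.*

*Proof.* Take a shortest increasing sequence of indices from $1$ to $r$ in which consecutive subcomplexes meet. Non-consecutive ones are then disjoint. For $1\le j<k$, let $p_j$ be the point of $K_{i_j}\cap K_{i_{j+1}}$ nearest to $p_{j-1}$. Put $\gamma_j=[p_{j-1},p_j]$ and $\gamma_0=[p,q]$.

Let $r'$ be given by (H1) for $r_0$, and apply (H3) with $D>2r'$. If the desired inequality fails, there are $j<l$ such that $\gamma_j$ has a subsegment of length at least $D$ with endpoints $r_0$-close to $K_{i_l}$.

By (H1), the midpoint of this subsegment lies within $r'$ of $K_{i_j}\cap K_{i_l}$. Hence $l=j+1$. This intersection then contains a point at distance at most $|\gamma_j|-D/2+r'<|\gamma_j|$ from $p_{j-1}$, contrary to the choice of $p_j$. ∎

For $x\in A$, let $x_L$ be the barycentre of $x\Sigma_L$, and put $\delta_L(x,y)=d(x_L,y_L)$.

*Proof of Theorem C(2).* If $L\not\subseteq U$, then $A_U$ fixes a vertex of $\Sigma_L$. So the orbit map is Lipschitz. It remains to prove
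$$d_{\mathcal L}(x,y)\le C\Bigl(1+\sum_{L\in\mathcal L}\delta_L(x,y)\Bigr).\tag{8}$$

If $\mathcal L=\emptyset$, then $d_{\mathcal L}\le1$. If $\mathcal L=\{L\}$, then (8) holds because $\Delta_L$ is quasi-isometric to its 1-skeleton, and an edge path is a chain of intersecting cosets whose types do not contain $L$.

In general, write $\mathcal L=\mathcal L'\sqcup\{L\}$ and assume (8) for $\mathcal L'$. Let $x=x_0,\dots,x_r=y$ be a $d_{\mathcal L'}$-geodesic, with $r\ge1$. Choose standard cosets $Y_i\ni x_{i-1},x_i$ whose types contain no member of $\mathcal L'$. Apply Lemma 5.1 to $K_i=\Delta_L(Y_i)$, $p=x_L$ and $q=y_L$.

For $1\le j<k$, let $v_j$ be a vertex of the smallest simplex containing $p_j$. Choose
$$a_j\in v_j\cap Y_{i_j},\qquad b_j\in v_j\cap Y_{i_{j+1}},$$
and put $b_0=x$ and $a_k=y$. The points $(a_j)_L$ and $(b_j)_L$ lie at bounded distance from $p_j$.

The type of the coset $v_j$ does not contain $L$. So Lemma 2.1, applied in $v_j$, gives
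$$d_{\mathcal L}(a_j,b_j)\le d_{\mathcal L'}(a_j,b_j)\le i_{j+1}-i_j+1.$$
The type of $Y_{i_j}$ contains no member of $\mathcal L'$. So Lemma 2.1, applied in $Y_{i_j}$, gives
$$d_{\mathcal L}(b_{j-1},a_j)\le d_{\{L\}}(b_{j-1},a_j)\le C'\bigl(1+d(p_{j-1},p_j)\bigr).$$
Summing, we get $d_{\mathcal L}(x,y)\le C''(r+\delta_L(x,y))$. Since $r=d_{\mathcal L'}(x,y)$, inequality (8) follows by induction. ∎

## 6. Hyperbolicity

**Lemma 6.1.** *There is a constant $C$ with the following property. Let $L,L'$ be admissible and not orthogonal, and let $r\geq1$. Suppose that*
$$\delta_{L'}(x,y)\le r,\qquad \delta_{L'}(x',y')\le r,\qquad \delta_{L'}(x,x')\ge Cr.$$
*Then*
$$|\delta_L(x,y')+\delta_L(y,x')-\delta_L(x,x')-\delta_L(y,y')|\le Cr.\tag{9}$$

*Proof.* Choose edge paths $v_1,\dots,v_n$ and $v'_1,\dots,v'_{n'}$ in $\Delta_{L'}$ with $n,n'=O(r)$, such that $x\in v_1$, $y\in v_n$, $x'\in v_1'$ and $y'\in v'_{n'}$. If $C$ is large enough, every $v_i$ is at distance greater than $D_0$ from every $v'_j$.

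Let $\operatorname{pr}$ be the projection of $\Delta_L$ onto $[x_L,y_L]$. Put
$$I_i=\operatorname{pr}\Delta_L(v_i),\qquad I'_j=\operatorname{pr}\Delta_L(v'_j),\qquad J=[\operatorname{pr}x'_L,\operatorname{pr}y'_L].$$
The union of the $\Delta_L(v_i)$ is connected and contains $x_L$ and $y_L$. So the intervals $I_i$ cover $[x_L,y_L]$. Likewise, the intervals $I'_j$ cover $J$.

By (H2), (H1) and Proposition 4.3, each $I_i\cap I'_j$ has bounded length. The endpoints of all these intervals cut $J$ into $O(r)$ open pieces, each contained in some $I_i\cap I'_j$. Thus $|J|=O(r)$. By hyperbolicity of $\Delta_L$, the left side of (9) equals $2|J|+O(1)$. ∎

*Proof of Theorem C(3).* Suppose no two members of $\mathcal L$ are orthogonal. A geodesic space is hyperbolic if all its asymptotic cones are $\mathbb R$-trees [DK, Ch. 11]. So it suffices to show that an arbitrary asymptotic cone $\mathcal C$ of $(A,d_{\mathcal L})$ contains no embedded circle.

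The corresponding cones $\mathcal T_L$ of the spaces $\Delta_L$ are $\mathbb R$-trees. By Theorem C(2), there is a continuous injection
$$(\varphi_L)_L:\mathcal C\to\prod_{L\in\mathcal L}\mathcal T_L.$$

Suppose $\gamma\subseteq\mathcal C$ is an embedded circle. Choose $L'\in\mathcal L$ and $p,q\in\gamma$ with $\varphi_{L'}(p)\ne\varphi_{L'}(q)$. The image of each of the two arcs from $p$ to $q$ contains the segment $[\varphi_{L'}(p),\varphi_{L'}(q)]$. So every interior point $\tau$ of this segment has two distinct preimages $x_\tau,y_\tau\in\gamma$.

By injectivity and finiteness of $\mathcal L$, there is $L\ne L'$ such that
$$J_\tau=[\varphi_L(x_\tau),\varphi_L(y_\tau)]$$
is nondegenerate for uncountably many $\tau$.

For $\tau\ne\tau'$, apply Lemma 6.1 to sequences representing $x_\tau,y_\tau,x_{\tau'},y_{\tau'}$. We can take $r$ negligible compared with the scaling factor, whereas $\delta_{L'}(x,x')$ is comparable to it. So the rescaled left side of (9) tends to zero. In an $\mathbb R$-tree, that expression is twice the length of $J_\tau\cap J_{\tau'}$. Hence $J_\tau$ and $J_{\tau'}$ share at most one point.

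All the $J_\tau$ lie in the compact subtree $\varphi_L(\gamma)$. Consider the countably many segments joining points of a countable dense subset of this subtree. Each nondegenerate $J_\tau$ overlaps one of them in a nondegenerate interval. So some segment contains uncountably many nondegenerate intervals with disjoint interiors, which is impossible. Thus $(A,d_{\mathcal L})$ is hyperbolic.

Conversely, suppose $L,L'\in\mathcal L$ are orthogonal. Choose $g\in A_L$ and $g'\in A_{L'}$ whose images in $W$ have infinite order. Proper subsets of $L$ are spherical, and cyclic subgroups of $W_L$ are undistorted. So Lemma 2.1 shows that $d_{\{L\}}(1,g^a)$ grows linearly in $|a|$. Moreover,
$$d_{\mathcal L}(1,g^ag'^b)\ge d_{\{L\}}(1,g^a)-1,$$
and the symmetric bound holds for $b$. So $\langle g,g'\rangle\cong\mathbb Z^2$ is quasi-isometrically embedded, and $(A,d_{\mathcal L})$ is not hyperbolic. ∎
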